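# A short proof of Belkale's correspondence between unitary rigid local systems and F-vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belkale proved that the irreducible rigid unitary local systems on a punctured sphere, with local monodromies of order dividing $n$, correspond bijectively to the F-vertices of the multiplicative eigenvalue polytope of $\mathrm{SU}(n)$. His proof uses strange duality, quantum saturation and the quantum form of Fulton's conjecture. We prove the full theorem without them. After the Mehta–Seshadri theorem, the argument consists of Riemann–Roch, a few exact sequences and one first-order deformation. We also give a short proof of Belkale's answer to a question of Katz.

## 1. Introduction

Fix integers $n,s\ge1$ and distinct points $p_1,\dots,p_s\in\mathbb P^1_{\mathbb C}$. Put $\mathbf e(z)=\exp(2\pi\sqrt{-1}\,z)$ and $\zeta=\mathbf e(1/n)$.

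A *solution* of an $s$-tuple of conjugacy classes in $\mathrm U(r)$ is a tuple $(A_1,\dots,A_s)$ from these classes with $A_1\cdots A_s=1$, taken up to simultaneous conjugation. Equivalently, it is an isomorphism class of unitary local systems on $\mathbb P^1\setminus\{p_1,\dots,p_s\}$ with these local monodromies. A local system is *rigid* if every complex local system with the same local monodromies is isomorphic to it.

The simplex
$$\Delta_n=\Big\{x\in\mathbb R^n: x_1\ge\dots\ge x_n\ge x_1-1,\ \sum x_j=0\Big\}$$
parametrizes the conjugacy classes of $\mathrm{SU}(n)$, the class of $x$ having eigenvalues $\mathbf e(x_j)$. Let $P_n(s)\subset\Delta_n^s$ be the set of tuples that have a solution. It is a rational convex polytope [AW, B01, MW]; we reprove this in §5. An *F-vertex* is a vertex of $P_n(s)$ with exactly one solution.

A *datum* of rank $\ell\ge1$ is a tuple $\mathcal A=(\bar A_1,\dots,\bar A_s)$ of conjugacy classes in $\mathrm U(\ell)$ with $\bar A_i^n=1$ and $\prod\det\bar A_i=1$. Write the eigenvalues of $\bar A_i$ as $\zeta^c$ with $0\le c<n$. For $1\le j\le n$, let $\lambda^i_j$ be the number of them, with multiplicity, for which $c\ge j$. Put $|\lambda^i|=\sum_j\lambda^i_j$ and define
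$$v(\mathcal A)=(x^1,\dots,x^s)\in\Delta_n^s,\qquad x^i_j=\frac1\ell\Big(\lambda^i_j-\frac{|\lambda^i|}{n}\Big).$$

**Theorem 1** (Belkale [B22]). *The map $v$ is a bijection from the set of data, of all ranks, that have an irreducible rigid solution onto the set of F-vertices of $P_n(s)$. In particular, there are only finitely many irreducible rigid unitary local systems whose local monodromies have order dividing $n$, and their ranks are bounded in terms of $n$ and $s$.*

We deduce it from the following statement, which compares a problem in rank $\ell$ with one in rank $n$.

**Theorem 2.** *A datum $\mathcal A$ has a solution if and only if $v(\mathcal A)$ has a solution. It has exactly one solution if and only if $v(\mathcal A)$ has exactly one.*

### Previous work

The only earlier proof of Theorem 1 that I know is the one in [B22]. Belkale and Kiers [BKi] later extended the construction of vertices to other groups.

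Theorem 2 is implicit in [B22]. There, the existence and uniqueness of solutions are converted into the conditions $h^0\ne0$ and $h^0=1$ for line bundles on moduli stacks of parabolic bundles. This uses the Picard groups of these stacks [LS], quantum saturation [B08], and the quantum Fulton conjecture [BKu, B22]. The two values of $h^0$ are then compared by numerical strange duality. That duality rests on the identification of fusion coefficients with Gromov–Witten numbers of Grassmannians [Ge, W].

### What is new

The proof is new; the statements are Belkale's. We use none of the results in the preceding paragraph. The two problems in Theorem 2 are governed by the same Euler form $\chi(\cdot,\cdot)$, with one or the other variable held fixed, and we compare them directly. Existence is transferred by two extremal arguments. Uniqueness is transferred by constructing one auxiliary bundle.

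The outside inputs are the Mehta–Seshadri theorem, Katz's numerical criterion for rigidity, and textbook facts about bundles on a curve. All of these are also used in [B22]. We do not treat that paper's enumerative formulas for vertices or its results on KZ equations.

The viewpoint comes from quiver theory. The existence half of Theorem 3 below is an analogue of results of Schofield [Sc] and Derksen–Weyman [DW]. Crawley-Boevey [CB] extended Schofield's theory to weighted projective lines. Induction on the kernel of a morphism also appears in [Sc] and [B08]. Lemma 6 reflects the link between oriented cycles and moduli in [LP]. The auxiliary bundle is built by Bongartz's universal extensions [Bo], as in the theory of perpendicular categories [GL]. No result of these papers is assumed.

## 2. Standard facts on parabolic bundles

Fix $k_1,\dots,k_s\ge1$. A *bundle* will mean a vector bundle $E$ on $\mathbb P^1$ with flags
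$$E|_{p_i}=E^i_1\supseteq E^i_2\supseteq\dots\supseteq E^i_{k_i+1}=0 .$$
Its *type* $e$ consists of its rank $r_e$, its degree $d_e$, and its multiplicities $e^i_a=\dim E^i_a/E^i_{a+1}$. A type is *positive* if all its multiplicities are positive. Morphisms $E\to F$ must send $E^i_a$ into $F^i_a$. Subbundles are saturated subsheaves with the induced flags, and quotients carry the image flags. Types are additive in the resulting short exact sequences.

Let $\mathcal Hom(E,F)$ be the sheaf of local morphisms, and put $\operatorname{Ext}(E,F)=H^1(\mathcal Hom(E,F))$. By Riemann–Roch, $\chi(E,F)=\dim\operatorname{Hom}(E,F)-\dim\operatorname{Ext}(E,F)$ is the following bilinear function of the types:
$$\chi(e,f)=r_er_f+r_ed_f-d_er_f-\sum_i\sum_{a>b}e^i_af^i_b. \tag{1}$$

Short exact sequences split locally, compatibly with the flags. They therefore give the usual six-term Hom–Ext sequences, and $\operatorname{Ext}$ classifies them.

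**(F1)** *If a morphism $J\to I$ is injective as a map of sheaves and $\operatorname{Ext}(I,C)=0$, then $\operatorname{Ext}(J,C)=0$. In particular $\chi(J,C)\ge0$.*

Indeed, $\mathcal Hom(I,C)\to\mathcal Hom(J,C)$ has torsion cokernel, so it is surjective on $H^1$.

A *parabolic degree* is a function
$$\delta(e)=d_e+\sum_{i,a}\alpha^i_ae^i_a$$
with real *weights* $\alpha^i_1<\dots<\alpha^i_{k_i}<\alpha^i_1+1$.

**(F2)** *If a morphism $E\to F$ is generically an isomorphism, then $\delta(E)\le\delta(F)$. Equality holds only if it is an isomorphism.*

To see this, let $E[a_1,\dots,a_s]$ be the sheaf of sections of $E$ whose value at each $p_i$ lies in $E^i_{a_i}$. Up to a fixed multiple of the rank, $\delta(E)$ is the average of the degrees of these sheaves with the positive coefficients $\prod_i(\alpha^i_{a_i}-\alpha^i_{a_i-1})$, where $\alpha^i_0=\alpha^i_{k_i}-1$. Each of these sheaves injects into its counterpart for $F$.

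We call $E$ *$\delta$-semistable* if $\delta(E)=0$ and $\delta(F)\le0$ for all subbundles $F$. It is *stable* if moreover $E\ne0$ and the inequality is strict for $F\ne0,E$. It is *polystable* if it is a direct sum of stable bundles. The next two facts are standard; see [MS, MY], and see [Si, Bi] for (F4) in arbitrary genus.

**(F3)** *A stable bundle has only scalar endomorphisms, and there are no nonzero morphisms between non-isomorphic stable bundles. A semistable bundle $E$ has a filtration with stable quotients, and their direct sum $\operatorname{gr}E$ is unique up to isomorphism. Semistability is open in algebraic families.*

**(F4) (Mehta–Seshadri.)** *Suppose $\delta(e)=0$. Isomorphism classes of $\delta$-polystable bundles of type $e$ correspond bijectively to unitary local systems whose monodromy at $p_i$ has the eigenvalues $\mathbf e(\alpha^i_a)$ with multiplicities $e^i_a$. Stable bundles correspond to irreducible local systems.*

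Weights are often required to lie in $[0,1)$. To reduce to that case, extend each flag to a periodic chain of lattices, where twisting by $\mathcal O(-p_i)$ raises weights by one, and take the lattice with weights in $[0,1)$. This preserves morphisms, subbundles and $\delta$. The sign convention for monodromy does not matter, since solutions can be complex conjugated.

## 3. Reciprocity

Let $w$ and $t$ be positive types with $\chi(w,t)=0$. Put
$$\delta(f)=\frac{\chi(w,f)}{r_w},\qquad \delta'(e)=-\frac{\chi(e,t)}{r_t}.$$
By (1), both are parabolic degrees. Their weights are $-\sum_{a>b}w^i_a/r_w$ and $\sum_{b<a}t^i_b/r_t$ respectively, up to adding a constant to the weights at $p_1$.

Let $M$ be the set of isomorphism classes of $\delta$-polystable bundles of type $t$. Let $M'$ be the set of isomorphism classes of $\delta'$-polystable bundles of type $w$.

**Theorem 3.** *$M$ is nonempty if and only if $M'$ is nonempty. $M$ has exactly one element if and only if $M'$ has exactly one.*

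Give the dual bundle $E^*$ the flags $(E^*)^i_a=(E^i_{k_i+2-a})^\perp$. Duality exchanges subbundles with quotients, and $\chi(E,F)=\chi(F^*,E^*)$. Replacing $(w,t)$ by $(t^*,w^*)$ therefore exchanges $M$ and $M'$. So it suffices to prove
$$\text{(a)}\quad M'\ne\emptyset\ \Rightarrow\ M\ne\emptyset,\qquad\qquad \text{(b)}\quad |M|=1\ \Rightarrow\ |M'|\le1 .$$

### Existence

**Lemma 4.** *Let $I$ and $C$ be bundles whose types add up to $t$, with $\operatorname{Ext}(I,C)=0$. Then $\chi(S,C)\ge0$ for every $\delta'$-semistable bundle $S$.*

*Proof.* Otherwise, choose a subbundle $K\subseteq S$ of least rank with $\chi(K,C)<0$. Semistability says that $\chi(K,t)\ge0$, so $\chi(K,I)>0$. Hence there is a nonzero morphism $K\to I$. Let $K'$ be its kernel. Since $K/K'$ injects into $I$, (F1) gives $\chi(K/K',C)\ge0$. Thus $\chi(K',C)<0$, although $K'$ has smaller rank than $K$. This is a contradiction. ∎

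**Lemma 5.** *If $M=\emptyset$, there are bundles $I$ and $C$ whose types add up to $t$, with $\operatorname{Ext}(I,C)=0$ and $\delta(C)<0$.*

*Proof.* For a bundle $T$ of type $t$, let $m(T)$ be the maximum of $\delta$ on its subbundles. Let $r(T)$ be the least rank of a subbundle attaining it. The maximum exists because degrees of subbundles are bounded above. No such $T$ is semistable, so $m(T)$ is a positive element of $\frac1{r_w}\mathbb Z$.

Choose $T$ with $m=m(T)$ minimal and, subject to this, with $r=r(T)$ maximal. Let $I\subset T$ have rank $r$ and $\delta(I)=m$, and put $C=T/I$. Then $\delta(C)=-m<0$. Taking preimages in $T$ shows that $\delta\le0$ on all subbundles of $C$.

Suppose that $\operatorname{Ext}(I,C)\ne0$, and take a nonsplit extension
$$0\to C\to T'\to I\to0 .$$
Let $F\subseteq T'$ be a subbundle with $\delta(F)\ge m$, and let $\bar F\subseteq I$ be the saturation of its image. By (F2),
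$$m\le\delta(F)=\delta(F\cap C)+\delta\big(F/(F\cap C)\big)\le 0+\delta(\bar F)\le m .$$
So equality holds throughout. The minimality of the rank of $I$ gives $\bar F=I$, and (F2) shows that $F/(F\cap C)\to I$ is an isomorphism. The extension does not split, so $F\cap C\ne0$. Therefore $F$ has rank greater than $r$.

Thus either $m(T')<m$, or $m(T')=m$ and $r(T')>r$. Both contradict the choice of $T$. ∎

*Proof of (a).* Let $W\in M'$. If $M$ were empty, the bundles of Lemma 5 would satisfy $\chi(W,C)=r_w\delta(C)<0$. This contradicts Lemma 4. ∎

### Uniqueness

**Lemma 6.** *Suppose $M=\{T\}$. The distinct stable summands of $T$ can be numbered $T_1,\dots,T_N$ so that*
$$\operatorname{Ext}(T_j,T_h)=0\quad\text{whenever } h\le j. \tag{2}$$

*Proof.* Let $E$ be the direct sum of a nonempty set of distinct stable summands of $T$. It suffices to show that one member $X$ of this set has $\operatorname{Ext}(X,E)=0$. We can then number $X$ last, remove it, and repeat.

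Note that $E$ is the only polystable bundle of its type. Otherwise we could replace it in $T$ and obtain a second element of $M$.

Suppose that no such $X$ exists. Choose
$$\xi\in\operatorname{Ext}(E,E)=\bigoplus_X\operatorname{Ext}(X,E)$$
with every component nonzero. Deformations of bundles on a curve are unobstructed, so there is a family $\mathcal E=(E_u)$ over a smooth connected pointed curve $(B,0)$ with $E_0=E$ and Kodaira–Spencer class $\xi$.

(Explicitly, take an effective divisor $D$ avoiding the $p_i$ with $\operatorname{Ext}(E,E(D))=0$. The Quot scheme of finite-length quotients of $E(D)$ is smooth. Its tangent space $\operatorname{Hom}(E,E(D)/E)$ at $E(D)/E$ maps onto $\operatorname{Ext}(E,E)$. Take a curve in a suitable direction. Nearby kernels inherit their flags from $E(D)$.)

After shrinking $B$, every $E_u$ is semistable, so $\operatorname{gr}E_u\cong E$. Hence the finitely many closed sets $\{u:\operatorname{Hom}(X,E_u)\ne0\}$ cover $B$, and one of them equals $B$. For this $X$ there is a nonzero morphism $\phi:X\to\mathcal E$ over the generic point of $B$. Multiply $\phi$ by a power of a local parameter $\epsilon$ at $0$, so that it is regular at $0$ and $\phi_0\ne0$.

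The extension $0\to E\to\mathcal E/\epsilon^2\mathcal E\to E\to0$ has class $\xi$, and $\phi$ modulo $\epsilon^2$ lifts $\phi_0$ to its middle term. So $\phi_0^*\xi=0$. By (F3), $\phi_0$ is a nonzero multiple of the inclusion $X\to E$. Thus the $X$-component of $\xi$ vanishes, a contradiction. ∎

*Proof of (b).* Write $M=\{T\}$ and number the $T_j$ as in (2). Let $W,W'\in M'$, and let $\mathcal S$ be the finite set of isomorphism classes of stable summands of $W\oplus W'$. We show that the types of the members of $\mathcal S$ are linearly independent. Since $W$ and $W'$ have the same type, this gives $W\cong W'$.

**Step 1.** *We have $\chi(S,T_j)=0$ for all $S\in\mathcal S$ and all $j$.*

Write $T=C_j\oplus I_j$, where $C_j$ consists of all the copies of $T_1,\dots,T_j$. By (2), $\operatorname{Ext}(I_j,C_j)=0$. Lemma 4 gives $\chi(S,C_j)\ge0$ for every $S\in\mathcal S$.

Summed over the stable summands of $W$, or of $W'$, with multiplicity, these numbers give $\chi(w,C_j)=r_w\delta(C_j)=0$. So they all vanish. Comparing $C_j$ with $C_{j-1}$ proves the claim.

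**Step 2.** *There is a $\delta'$-semistable bundle $G$ with $\chi(S,G)>0$ for all $S\in\mathcal S$.*

Take a rank one bundle $G_0$ of degree so large that $\operatorname{Hom}(G_0,T)=0$ and $\chi(S,G_0)>0$ for all $S\in\mathcal S$. For $j=1,\dots,N$, form the extension
$$0\to T_j^{\oplus q_j}\to G_j\to G_{j-1}\to0$$
whose components are a basis of $\operatorname{Ext}(G_{j-1},T_j)$. It gives exact sequences
$$\begin{aligned}0\to{}&\operatorname{Hom}(G_{j-1},T_h)\to\operatorname{Hom}(G_j,T_h)\to\operatorname{Hom}(T_j^{\oplus q_j},T_h)\\ \xrightarrow{\ \partial\ }{}&\operatorname{Ext}(G_{j-1},T_h)\to\operatorname{Ext}(G_j,T_h)\to\operatorname{Ext}(T_j^{\oplus q_j},T_h).\end{aligned}$$
The map $\partial$ is bijective for $h=j$, and its source is zero for $h\ne j$. The last term vanishes for $h\le j$. By induction, $\operatorname{Hom}(G_j,T_h)=0$ for all $h$, and $\operatorname{Ext}(G_j,T_h)=0$ for $h\le j$.

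Hence $G=G_N$ satisfies $\operatorname{Hom}(G,T)=\operatorname{Ext}(G,T)=0$. So $\chi(G,t)=0$, and (F1) gives $\chi(K,t)\ge0$ for every subbundle $K\subseteq G$. This says that $G$ is $\delta'$-semistable. By Step 1, $\chi(S,G)=\chi(S,G_0)>0$.

**Step 3.** *The types are linearly independent.*

For a $\delta'$-stable bundle $R$, let $g(R)$ be its multiplicity in $\operatorname{gr}G$. For $S\in\mathcal S$, (F3) gives
$$0<\chi(S,G)=g(S)-\sum_R g(R)\dim\operatorname{Ext}(S,R).$$
So $\operatorname{Ext}(S,R)\ne0$ implies $g(R)<g(S)$. Order $\mathcal S$ by the values of $g$. The matrix $(\chi(S,R))_{S,R\in\mathcal S}$ is then triangular with ones on the diagonal. Since $\chi$ is bilinear, the types are linearly independent. ∎

This proves Theorem 3.

## 4. Proof of Theorem 2

Let $\mathcal A$ be a datum of rank $\ell$. Write the distinct eigenvalues of $\bar A_i$ as $\zeta^{c^i_b}$, with $0\le c^i_1<\dots<c^i_{k_i}<n$. Let $t^i_b$ be their multiplicities, so that $|\lambda^i|=\sum_b c^i_bt^i_b$. Put $c^i_0=c^i_{k_i}-n$.

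Define positive types $t$ and $w$, with multiplicities $t^i_b$ and $w^i_a=c^i_a-c^i_{a-1}$, by
$$r_t=\ell,\quad d_t=-\frac1n\sum_i|\lambda^i|,\qquad\qquad r_w=n,\quad d_w=n-\sum_i c^i_{k_i}.$$
The determinant condition says that $d_t$ is an integer. Since $\sum_{a>b}w^i_a=c^i_{k_i}-c^i_b$, formula (1) gives
$$\delta(f)=d_f+\sum_{i,b}\frac{c^i_b}{n}f^i_b .$$
In particular $\chi(w,t)=0$. By (F4), $M$ is in bijection with the set of solutions of $\mathcal A$.

Formula (1) also gives
$$\delta'(e)=d_e-r_e+\sum_{i,a}\beta^i_ae^i_a,\qquad \beta^i_a=\frac1\ell\Big(\sum_{b<a}t^i_b+\frac{|\lambda^i|}{n}\Big).$$
The term $-r_e$ only shifts the weights at $p_1$ by an integer. So $M'$ classifies the unitary local systems of rank $n$ whose monodromy at $p_i$ has eigenvalues $\mathbf e(\beta^i_a)$ with multiplicities $w^i_a$.

Exactly $w^i_a$ of the indices $j\in\{1,\dots,n\}$ are congruent modulo $n$ to an integer in $(c^i_{a-1},c^i_a]$. For these indices,
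$$\lambda^i_j\equiv-\sum_{b<a}t^i_b\pmod\ell,\qquad\text{so}\qquad x^i_j\equiv-\beta^i_a\pmod 1 .$$
After complex conjugation, $M'$ is therefore in bijection with the set of solutions of $v(\mathcal A)$. Theorem 2 now follows from Theorem 3. ∎

We also need to compare unitary uniqueness with rigidity. Katz's criterion [K, Theorem 1.1.2] says that an irreducible local system of rank $\ell$ is rigid if and only if
$$\sum_i\dim Z(A_i)=(s-2)\ell^2+2,$$
where $Z(A_i)$ is the centralizer of $A_i$ in $\mathrm{GL}_\ell(\mathbb C)$. Here $\dim Z(A_i)=\sum_b(t^i_b)^2$. By (1), the criterion reads
$$\chi(t,t)=1. \tag{3}$$

**Corollary 7.** *An irreducible solution of a datum is rigid if and only if it is the only solution.*

*Proof.* Rigidity implies uniqueness by definition. Conversely, suppose $M=\{T\}$ with $T$ stable. Lemma 6 gives $\operatorname{Ext}(T,T)=0$, so (3) holds. ∎

## 5. Proof of Theorem 1

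In this section, a *system* is a solution $\sigma$ of some datum $\mathcal A$, and we write $v(\sigma)=v(\mathcal A)$. Direct sums and nonzero summands of systems are systems.

If $\zeta^c$ has multiplicity $m^i_c$ in $\bar A_i$, then
$$x^i_c-x^i_{c+1}=\frac{m^i_c}{\ell}\quad(1\le c<n),\qquad 1-x^i_1+x^i_n=\frac{m^i_0}{\ell}.$$
Thus the numbers $m^i_c/\ell$ are the barycentric coordinates of $x^i\in\Delta_n$. We record three consequences.

1. A datum is determined by its rank and its image under $v$.
2. The point $v(\bigoplus\sigma_j)$ is the average of the points $v(\sigma_j)$, weighted by rank.
3. The rational points of $P_n(s)$ are exactly the points $v(\sigma)$.

For the third, every rational point of $\Delta_n^s$ equals $v(\mathcal A)$ for some datum. Indeed, choose $\ell$ so that all the $m^i_c$ are multiples of $n$; the determinant condition then holds. Now apply Theorem 2.

**$P_n(s)$ is a rational convex polytope.** We include this known fact to keep the finiteness statement self-contained.

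Let $\Phi$ be a relatively open face of $\Delta_n^s$. For $x\in\Phi$, define $\delta_x$ by taking as weights at $p_i$ the distinct numbers $x^i_j$ lying in $[x^i_n,x^i_n+1)$. On $\Phi$, each weight is a fixed coordinate of $x$, and the eigenvalue multiplicities are constant. By (F3) and (F4), $x\in P_n(s)$ if and only if some bundle $W$ with these multiplicities is $\delta_x$-semistable.

For fixed $W$, semistability consists of the rational affine conditions $\delta_x(W)=0$ and $\delta_x(F)\le0$ for $F\subset W$. The weights lie in $[-1,1]$. So a condition whose degree term exceeds $sn$ in absolute value is true on all of $\Phi$ or false on all of $\Phi$. Only finitely many other types of rank at most $n$ exist. Hence $P_n(s)\cap\Phi$ is a finite union of intersections of $\Phi$ with rational polyhedra.

Since $P_n(s)$ is compact, taking closures shows that it is a finite union of rational polytopes. By statements 2 and 3, it contains all rational convex combinations of their vertices. Being closed, it equals the convex hull of these vertices.

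**The map is injective and takes values in the F-vertices.** Let $\rho$ be an irreducible rigid system of rank $\ell$, and put $x=v(\rho)$. By Theorem 2, $x$ has exactly one solution. We claim that
$$\text{every system }\sigma\text{ with }v(\sigma)=x\text{ is a direct sum of copies of }\rho. \tag{4}$$
Let $\sigma$ have rank $r$. By statements 1 and 2, $\sigma^{\oplus\ell}$ and $\rho^{\oplus r}$ solve the same datum, and this datum maps to $x$. By Theorem 2 it has only one solution. Hence $\sigma^{\oplus\ell}\cong\rho^{\oplus r}$, which proves (4). Injectivity follows at once.

Next, write the rational point $x$ as a convex combination of vertices $y_j$ of $P_n(s)$, with positive rational coefficients. By statement 3, $y_j=v(\sigma_j)$ for some systems $\sigma_j$. By statement 2, $x=v(\bigoplus\sigma_j^{\oplus q_j})$ for suitable integers $q_j>0$. By (4), each $\sigma_j$ is a sum of copies of $\rho$, so $y_j=x$. Thus $x$ is a vertex, and hence an F-vertex.

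**The map is surjective.** Let $x$ be an F-vertex. By statement 3, $x=v(\sigma)$ for some system $\sigma$. By statement 2, $x$ is a convex combination of the points $v(\rho)\in P_n(s)$, where $\rho$ runs over the irreducible summands of $\sigma$. Since $x$ is a vertex, $v(\rho)=x$ for each such $\rho$. By Theorem 2, $\rho$ is the only solution of its datum. By Corollary 7, it is rigid.

Finally, a polytope has finitely many vertices, and a rigid system is determined by its datum. This gives the finiteness statement and completes the proof of Theorem 1. ∎

## 6. Katz's question

Belkale answered a question of Katz by combining Theorem 1 with an enumerative computation of divisor classes [B22]. The Euler form gives a direct proof of this result too.

**Theorem 8** (Belkale). *Let $n\ge2$, and let $(A_1,\dots,A_s)$ be an irreducible rigid unitary local system with $A_i^n=1$ for all $i$. Then no $A_i$ has two eigenvalues with ratio $\zeta$. If $n$ is prime and the global monodromy group is finite, the rank is one.*

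*Proof.* Suppose that $A_1$ has the eigenvalues $\zeta^c$ and $\zeta^{c+1}$. Choose weights in $\frac1n\mathbb Z$ with $\alpha^1_1=c/n$ and $\alpha^1_2=(c+1)/n$. Let $T$ be the corresponding stable bundle, of type $t$ and rank $\ell$. By stability and (F2), every bundle of rank strictly between $0$ and $\ell$ that injects into $T$ has $\delta\le-1/n$.

Form $T'$ from $T$ by replacing $T^1_2$ with a hyperplane of $T^1_2$ that contains $T^1_3$. Then $\delta(T')=-1/n$, and the identity is a morphism $T'\to T$. By (1) and (3),
$$\chi(T',T)=\chi(T,T)+t^1_1\ge2 .$$
So some morphism $\phi:T'\to T$ is not a scalar. Its characteristic polynomial is constant on $\mathbb P^1$. After subtracting an eigenvalue, $\phi$ is nonzero and has a nonzero kernel $K$.

Both $K$ and $T'/K$ inject into $T$, and both have rank strictly between $0$ and $\ell$. Hence $\delta(T')\le-2/n$, a contradiction. This proves the first assertion.

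Now let $n$ be prime and the monodromy group finite. Applying a field automorphism of $\mathbb C$ preserves irreducibility, rigidity and finiteness, and a finite group is unitarizable. If some $A_i$ had two distinct eigenvalues, an automorphism would carry their ratio to $\zeta$. This contradicts the first assertion. So every $A_i$ is a scalar, and irreducibility gives $\ell=1$. ∎
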